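# Exact error terms in the strong asymptotics of Bergman polynomials on domains with corners and cusps

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be the interior of a rectifiable Jordan curve and $\Omega$ its exterior. Let $\Phi:\Omega\to\{|w|>1\}$ be conformal with $\Phi(\infty)=\infty$ and $\Phi'(\infty)>0$, and put $\Psi=\Phi^{-1}$. The Bergman polynomials $p_n=\lambda_nz^n+\cdots$, $\lambda_n>0$, are orthonormal for area measure on $G$. Throughout, $N=n+1$. Define $\alpha_n$ and $A_n$ by
$$
\frac N\pi\,\frac{\Phi'(\infty)^{2N}}{\lambda_n^2}=1-\alpha_n,\qquad p_n=\sqrt{\frac N\pi}\,\Phi^n\Phi'\,(1+A_n).
$$

### Known results

Carleman [2] and Suetin [13] proved that these errors tend to zero for analytic and for smooth boundaries. See Hübner [6] for recent work on the smooth case. For piecewise analytic boundaries **without cusps**, with interior angles $\pi\theta_j$, the best results I know are the following.

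* Stylianopoulos [11] proved $\alpha_n=O(1/n)$, and $A_n=O(n^{-1/2})$ on closed subsets of $\Omega$.
* Beckermann and Stylianopoulos [1] improved the second bound to $O(1/n)$, with numerical evidence that this is sharp.
* Miña-Díaz [8] gave an example with $\liminf n\alpha_n>0$.
* Johansson and Viklund [7] proved the averaged formula
$$-\sum_{k<n}\log(1-\alpha_k)=(c+o(1))\log n,\qquad c=\tfrac16\sum_j(\theta_j+\theta_j^{-1}-2).$$
They conjectured that the left side minus $c\log n$ converges.
* On $\partial G$, estimates were given in [12]. Miña-Díaz and Wennman [9] proved $A_n\to0$ on $\partial G$ away from the corners when the interior conformal map continues analytically across $\partial G$. This forces every $1/\theta_j$ to be an integer.

### New results

We find the exact leading terms of $\alpha_n$ and $A_n$, allow cusps, and drop analyticity.

Suppose $\partial G$ consists of $J$ arcs $\gamma_i$, each regular and $C^{1,\beta}$ up to its endpoints, where $0<\beta<1$. They meet at vertices $z_j=\Psi(w_j)$ with interior angles $\pi\theta_j\in[0,2\pi]$. Adding vertices of angle $\pi$, we may assume $J\ge3$. Put $\omega_j=2-\theta_j$. When $\omega_j>0$, the limit
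$$a_j=\lim_{s\downarrow0}s^{-\omega_j}\big(\Psi(w_je^s)-z_j\big)$$
exists and is nonzero (Lemma 6).

If $\theta_j>0$, which includes the *inward cusps* $\theta_j=2$, put
$$m_j=1,\qquad c_j=\frac{(1-\theta_j)^2}{6\theta_j}.$$

At an *outward cusp* ($\theta_j=0$), after a rigid motion, $G$ is locally $\{x>0,\ y_-(x)<y<y_+(x)\}$ with $y_\pm(0)=y_\pm'(0)=0$. We assume that
$$y_+(x)-y_-(x)\sim b_jx^{(m_j+1)/2}\qquad\text{for some } b_j>0,\ m_j>1,$$
and put
$$\kappa_j=b_j|a_j|^{(m_j-1)/2},\qquad c_j=\frac{\Gamma(1+1/m_j)}{\pi\kappa_j^{1/m_j}}\sum_{k\ge1}k^{-1-1/m_j}.$$

Let $m=\max m_j$. Write $\sum'$ for a sum over the vertices with $m_j=m$, and put $c=\sum'c_j$.

**Theorem 1.** *If $\beta>1/(2m)$, then*
$$
\lim_{n\to\infty}n^{1/m}\alpha_n=c,\qquad
\lim_{n\to\infty}n^{1/m}A_n(z)=\frac12{\sum}'c_j\,\frac{\Phi(z)+w_j}{\Phi(z)-w_j},
$$
*the second uniformly on closed subsets of $\Omega$.*

This covers **every piecewise analytic Jordan curve**, and also the hypocycloids ($\beta=1/2$, $m=2$). For piecewise analytic curves, the bound $\alpha_n=O(1/n)$ of [11] therefore holds exactly when there is no outward cusp. It is sharp whenever it holds and some angle differs from $\pi$.

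**Theorem 2.** *Suppose there are no cusps and $\beta>1/2$. For some $\delta>0$:*

(a) $\alpha_n=c/n+O(n^{-1-\delta})$.

(b) *$A_n=O(n^{-\delta})$ uniformly on closed subsets of $\overline\Omega$ containing no vertex.*

(c) *With $\theta=\theta_j$ and $\omega=\omega_j$, locally uniformly in $\zeta\in\mathbb C$,*
$$
\sqrt\pi\,a_jw_j^{-N}N^{\frac12-\omega}\,p_n\Big(z_j+\frac{a_j\zeta}{N^{\omega}}\Big)\longrightarrow
\sqrt{\frac\omega\theta}\sum_{k\ge1}\frac{\Gamma(1+\theta k)}{k!\,(k-1)!}\,\frac{\zeta^{k-1}}{(\theta^\theta\omega^\omega)^k}.
$$

The Coulomb gas partition function of [7] is $Z_n=\prod_{k<n}\lambda_k^{-2}$. Summing (a) gives
$$\log Z_n=n(n+1)\log\operatorname{cap}\overline G+\log\frac{\pi^n}{n!}-c\log n+\text{const}+O(n^{-\delta}).$$
This **proves the conjecture of Johansson and Viklund** stated above. We do not identify the constant.

Part (a) fails for $\beta=1/2$. For small $\epsilon$, the map $\Psi(w)=w+\epsilon\sum_k2^{-3k/2}w^{-2^k}$ gives a $C^{1,1/2}$ curve, so $c=0$. Since $\Psi''/\Psi'\notin L^2$, the curve is not Weil–Petersson, and so $\sum\alpha_n=\infty$ by [7].

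Our last result assumes no piecewise smoothness. It applies, for example, to all Lipschitz Jordan domains.

**Theorem 3.** *If $\partial G$ is a rectifiable quasicircle, then $\alpha_n\to0$, and $A_n\to0$ uniformly on closed subsets of $\Omega$.*

### Method and conventions

We trap $\alpha_n$ between two dual variational problems. At each vertex both reduce to the same extremal problem of Szegő–Krein type on a half-line. The use of the Grunsky matrix follows Kühnau and [1], and its Mellin convolution structure at a corner appears in [7]. Reflection across the arcs is used in [11]; we use a pseudoanalytic version in the spirit of Dyn'kin [4].

We write $\|g\|_E^2=\pi^{-1}\int_E|g|^2dA$, omitting $E$ when $E=\mathbb C$. The letters $C$ and $\eta$ denote large and small positive constants, which may change from line to line.

## 2. Two variational inequalities

For a polynomial $f(w)=\sum_{k\ge1}f_kw^k$, let $\mathcal Ff$ be the polynomial part of $f\circ\Phi$ at infinity, and let $x_f=(\sqrt kf_k)_{k\ge1}$. Put
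$$
D(f)=\|x_f\|^2,\qquad E(f)=\|(\mathcal Ff-f\circ\Phi)'\|_\Omega^2,\qquad
E^*(f)=\sup_g\Big|\frac1{2\pi i}\oint_{\partial G}f(\Phi)\,g\,dz\Big|^2,
$$
where $g$ ranges over polynomials with $\|g\|_G\le1$.

We use the following classical facts (see [1, §§1–2]). The Grunsky matrix $B=B^T$ is a contraction on $\ell^2$, with $\|B\|<1$ for quasicircles, and
$$
(\mathcal Ff)\circ\Psi=f+\sum_{k\ge1}\frac{(Bx_f)_k}{\sqrt k}w^{-k},\qquad E(f)=\|Bx_f\|^2,\qquad \|(\mathcal Ff)'\|_G^2=D(f)-E(f).\tag{1}
$$

Fix $r\ge0$ and $u(w)=\sum_{l=0}^ru_lw^{-l}$, and let $N>r$. Call $f$ *lower* if $f-w^Nu$ contains only powers below $N-r$, and *upper* if it contains only powers above $N$. Define
$$\Delta_N(u)=D(w^Nu)-\min_{f\text{ lower}}\|(\mathcal Ff)'\|_G^2 .$$
For $r=0$ and $u=1$, the minimizer has $(\mathcal Ff)'=\sqrt{\pi N(1-\alpha_n)}\,p_n$. Hence $\Delta_N(1)=N\alpha_n$.

**Lemma 4.** *We have*
$$\Delta_N(u)\ge E(f)-D(f-w^Nu)\quad(f\text{ lower}),\qquad
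\Delta_N(u)\le E^*(f)+D(f-w^Nu)\quad(f\text{ upper}).$$

*Proof.* The first inequality is immediate from (1).

For the second, put $x=x_f$ and let $0<t<1$. Testing $E^*(f)$ on derivatives of Faber sums, and using (1) and density, gives
$$|x^TBy|^2\le E^*(f)\big(\|y\|^2-t\|By\|^2\big)\qquad(y\in\ell^2).$$
Since $B=B^T$, this says that $\langle(I-tBB^*)^{-1}Bx,Bx\rangle\le E^*(f)$. The identity
$$(I-tB^*B)^{-1}=I+tB^*(I-tBB^*)^{-1}B$$
and Cauchy–Schwarz now give
$$|\langle x,y\rangle|^2\le\big(D(f)+E^*(f)\big)\big(\|y\|^2-t\|By\|^2\big).$$
Let $t\to1$, and take for $y$ the vector of the lower minimizer. With $D_0=D(w^Nu)=\langle x,y\rangle$ we get
$$D_0^2\le\big(D(f)+E^*(f)\big)\big(D_0-\Delta_N(u)\big).$$
The arithmetic–geometric mean inequality finishes the proof. ∎

Sections 3–6 prove the following.

**Proposition 5.** *Under the hypotheses of Theorem 1, $N^{1/m-1}\Delta_N(u)\to\sum'c_j|u(w_j)|^2$.*

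**Deduction of Theorem 1.** The case $u=1$ gives the first limit. For the second, expand
$$\frac{(\mathcal Fw^l)'}{\sqrt{\pi l}}=\sum_{k\le l}U_{kl}\,p_{k-1}.$$
By (1), the triangular matrix $U=(U_{kl})_{k,l\le N}$ is a contraction. Its diagonal is $U_{kk}=\sqrt{1-\alpha_{k-1}}$. The $2\times2$ principal minors of $I-UU^*\ge0$ give
$$|U_{N-r,N}|^2(1-\alpha_n)\le\alpha_n\alpha_{n-r}\qquad(r\ge1).\tag2$$
Since $E(w^N)\le N$, on each level curve $|\Phi|=\varrho>1$ the expansion reads
$$1+O(\varrho^{-N})=\sum_{r=0}^{n}U_{N-r,N}\sqrt{1-r/N}\;\Phi^{-r}(1+A_{n-r}).\tag3$$
If $\alpha_n\to0$, then (2), (3) and induction show that $A_n$ is bounded on this curve. Using them once more, with the maximum principle, we get for any $G$:
$$\alpha_n\to0\quad\Longrightarrow\quad A_n\to0\ \text{ uniformly on closed subsets of }\Omega.\tag4$$

Let $U'$ be the block of $U$ with indices $N-r,\dots,N$, and let $x$ be the vector of $w^Nu$. Then $\Delta_N(u)=\|x\|^2-\|U'x\|^2$. For $r\ge1$, the $(N-r,N)$ entry of $U'^*U'$ is $U_{N-r,N-r}U_{N-r,N}$. Polarizing Proposition 5 therefore gives
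$$N^{1/m}U_{N-r,N}\to-{\sum}'c_jw_j^r .$$
By (2), the left side is $O(\sqrt{r+1})$ uniformly in $N$. Dominated convergence in (3) yields
$$N^{1/m}A_n\to{\sum}'c_j\Big(\frac12+\sum_{r\ge1}(w_j/\Phi)^r\Big).\qquad∎$$

**Computing $E$ and $E^*$.** Let $S\mu(z)=-\pi^{-1}\,\mathrm{p.v.}\!\int\mu(\zeta)(\zeta-z)^{-2}dA(\zeta)$ be the Beurling transform, an isometry of $L^2(\mathbb C)$. Suppose $V\in W^{1,2}_{loc}(\mathbb C)$ equals $f\circ\Phi$ near infinity. Subtracting the Cauchy transform of $\bar\partial V$ leaves the entire function $\mathcal Ff$, so
$$(\mathcal Ff)'=\partial V-S\bar\partial V.\tag5$$
If $V=f\circ\Phi$ on all of $\Omega$, then (5) and Stokes' theorem give
$$E(f)=\|S\bar\partial V\|_\Omega^2,\qquad E^*(f)=\sup_g\Big|\frac1\pi\int_Gg\,\bar\partial V\,dA\Big|^2\le\|\bar\partial V\|^2.\tag6$$
Our functions $V$ will be continuous, locally Lipschitz off $\partial G$, and have gradient in $L^2_{loc}$. They lie in $W^{1,2}_{loc}$ because $\partial G$ has finite length.

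## 3. Continuing $\Psi$ across the arcs

Parametrize $\gamma_i$ by arclength and prolong it slightly. The map
$$t+\mathrm iy\mapsto\gamma_i(t)+\mathrm i\big(\gamma_i(t+y)-\gamma_i(t)\big)$$
is a $C^{1,\beta}$ diffeomorphism near the parameter interval, and satisfies the Cauchy–Riemann equations on it. It transports complex conjugation to a reflection $\mathcal R_i$ that fixes $\gamma_i$ and satisfies $|\partial\mathcal R_i|\le C\operatorname{dist}(\cdot,\gamma_i)^\beta$.

Let $d(t)$ be the distance from $t$ to the set of arguments of the $w_j$. For small $\varepsilon$, the set $\{e^{-\sigma+it}:0<\sigma<\varepsilon d(t)\}$ consists of one lens $\ell_i$ for each arc. On $\ell_i$ put $\Psi(w)=\mathcal R_i(\Psi(1/\bar w))$. This is a quasiconformal map onto a domain $G_i$; call its inverse $\Phi_i$.

Fix a smooth $\chi_0:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. On the lenses put $\chi=\chi_0(\sigma/(\varepsilon d(t)))$, so that $|\nabla\chi|\le C/d$.

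**Lemma 6.** *Let $\psi(s)=\Psi(w_je^s)$ for small $s$ in $\mathcal S=\{s\ne0:\operatorname{Re}s\ge-\varepsilon|\operatorname{Im}s|\}$.*

(a) *If $\omega_j>0$, then for some $a_j\neq0$ the function $\psi(s)-z_j-a_js^{\omega_j}$ is $O(|s|^{\omega_j+\eta})$, and its gradient is $O(|s|^{\omega_j-1+\eta})$.*

(b) *If $\omega_j=0$, then as $t\downarrow0$ we have $t\psi'(t)\to0$ and*
$$\frac{\psi(ts)-\psi(t)}{t\psi'(t)}\to\log s$$
*in $C^1$ on compact subsets of $\mathcal S$. Under the same rescaling, $\partial G$ converges locally to the lines $\operatorname{Im}\zeta=\pm\pi/2$, with $\Omega$ between them.*

*Proof.* It suffices to treat $\operatorname{Re}s\ge0$ and then apply $\mathcal R_i$.

(a) The map $(z-z_j)^{1/\omega_j}$ opens the vertex of $\Omega$ into an arc with Hölder continuous tangent. By the Kellogg–Warschawski theorem [10, §3.3], $(\psi-z_j)^{1/\omega_j}$ is $C^{1,\eta}$ up to the boundary near $0$, with nonzero derivative.

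(b) Near $z_j$, $\Omega$ lies between two graphs whose slopes tend to $0$. Centre at $\psi(t)$ and dilate so that the gap there is $\pi$. The graphs converge locally to parallel lines, with uniform $C^{1,\beta}$ bounds.

The bounded harmonic function $\arg\psi^{-1}$ equals $\pm\pi/2$ on the two graphs. By boundary $C^{1,\beta}$ estimates [5, §8.11], its rescalings are precompact in $C^1_{loc}$ up to the boundary. Every limit is bounded and harmonic in a strip, with boundary values $\pm\pi/2$, and vanishes at $0$. It is therefore $\pm\operatorname{Im}\zeta$. Thus $\log(\psi^{-1}/t)\to\pm\zeta$ in $C^1_{loc}$ up to the boundary, and we invert. ∎

It follows that, for small $\varepsilon$, the $G_i$ are disjoint subsets of $G$, apart from their portions in prescribed neighbourhoods of the outward cusps.

It also follows that $d(t)\,|\Psi'(e^{\sigma+it})|\le\vartheta(d(t))$ for $0\le\sigma\le\varepsilon d(t)$. Here $\vartheta$ is bounded, $\vartheta(0+)=0$, and $\vartheta(d)=O(d^\eta)$ if there are no cusps. So on the lenses $|\bar\partial\Psi/\partial\Psi|\le C(\sigma\vartheta(d)/d)^\beta$, and
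$$
I(T):=T^2\iint_{\bigcup\ell_i} e^{-T\sigma}\Big|\frac{\bar\partial\Psi}{\partial\Psi}\Big|^2d\sigma\,dt
\le C\int_0^\pi\vartheta(x)^{2\beta}\min\{(Tx)^2,(Tx)^{1-2\beta}\}\frac{dx}x .
$$
Since $2\beta>1/m$,
$$I(T)=o(T^{1-1/m}),\qquad\text{and } I(T)=O(T^{-\eta})\text{ if there are no cusps.}\tag7$$

## 4. Test functions

### A problem on the half-line

To each vertex attach the even function
$$
q(\xi)=\begin{cases}\sinh^2(\pi(1-\omega)\xi/\omega)\big/\sinh^2(\pi\xi/\omega),&0<\theta<2,\\ e^{-2\pi|\xi|},&\theta=2,\\ e^{-\kappa_j|\xi|^{m_j}},&\theta=0.\end{cases}
$$
Write $[F]=\frac1{2\pi}\int_{\mathbb R}F\,d\xi$, where functions of a complex variable $\lambda$ are evaluated at $\lambda=i\xi$. We claim that
$$c_j=-[\log(1-q)].\tag8$$
For cusps this follows by expanding the logarithm.

For $0<\theta<2$ we have $1-q=\sinh(\pi\xi)\sinh(\pi\theta\xi/\omega)/\sinh^2(\pi\xi/\omega)$. Put
$$H(\lambda)=\frac{\Gamma(1+\lambda)\,\Gamma(1+\theta\lambda/\omega)}{\sqrt{\theta\omega}\;\Gamma(1+\lambda/\omega)^2}\,(\theta^\theta\omega^\omega)^{-\lambda/\omega}.$$
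Then $|H(i\xi)|^2=1/(1-q)$, and $H$ is analytic and zero-free in $\operatorname{Re}\lambda\ge-\eta$. There Stirling's formula gives
$$H(\lambda)=1+\frac{1+\omega/\theta-2\omega}{12\lambda}+O(\lambda^{-2})=1+\frac{c_j}\lambda+O(\lambda^{-2}).$$
Letting $\lambda\to+\infty$ in the Poisson formula for $\log|H|$ proves (8).

Let $\mathcal T$ be the set of functions $h(\lambda)=1+\int_0^\infty\varphi(t)e^{-\lambda t}dt$ with *density* $\varphi\in C_c^\infty(0,\infty)$. Put
$$P(h)=\big[q|h|^2-|h-1|^2\big],\qquad P^*(h)=\Big[\frac{q}{1-q}|h|^2+|h-1|^2\Big].$$

**Lemma 7.** (a) *Fix an integer $K\ge m$. Over the $h\in\mathcal T$ that vanish to order at least $K$ at $0$, we have $\sup P\ge c_j$ and $\inf P^*\le c_j$.*

(b) *Let $0<\theta<2$. For large $L$ there are $h,h^*\in\mathcal T$ within $O(L^{-\eta})$ of $H$ and $1/H$, respectively, in $L^2(i\mathbb R)$. They satisfy $P(h)=c_j+O(L^{-\eta})$ and $P^*(h^*)=c_j+O(L^{-\eta})$. Their densities are supported in $[1/L,\log L]$ and obey $|\varphi^{(k)}|\le C_kL^{k+1}$.*

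*Proof.* (a) For $0<t\le1$ and $\operatorname{Re}\lambda>0$ put
$$O_t(\lambda)=\exp\Big(\frac1{2\pi}\int\frac{\log(1-tq(\xi))}{\lambda-i\xi}\,d\xi\Big),$$
so that $|O_t(i\xi)|^2=1-tq$. Let $h$ be $O_1$, or $1/O_t$ with $t<1$. Then $h$ is bounded and $\log h$ lies in the Hardy space $H^2$, so $h-1\in H^2$. Also $2\operatorname{Re}(h-1)=|h|^2-1-|h-1|^2$ is integrable on $i\mathbb R$. Letting $\lambda\to+\infty$ in its Poisson formula gives
$$\big[|h|^2-1-|h-1|^2\big]=\big[\log|h|^2\big].$$
Hence $P^*(O_1)=c_j$, and $P(1/O_t)\ge-[\log(1-tq)]$, which tends to $c_j$ as $t\to1$.

It remains to approximate these $h$, in $L^2(d\xi)$ for $P$ and in $L^2(d\xi/(1-q))$ for $P^*$. We do this in three steps.

1. Multiply $h$ by $(\lambda/(\lambda+\tau))^K$. The error tends to $0$ with $\tau$.
2. This factor divided by $\sqrt{1-q}$ is bounded on $i\mathbb R$. So we may keep the factor and replace $h$ by an $L^2$-close element of $\mathcal T$.
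3. The product has a density in $L^2(e^{\tau t}dt)$ satisfying $K$ moment conditions. Approximate it in that space by $C_c^\infty$ functions with the same moments. The differences of the transforms vanish to order $K$ at $0$, and tend to zero both in $L^2$ and uniformly in a disc about $0$. So they tend to zero in the weighted norm as well.

(b) Here $H=1/O_1$ is bounded, and the same identity gives $P(H)=P^*(1/H)=c_j$. Since $H^{\pm1}-1=O(1/(1+|\lambda|))$ in $\operatorname{Re}\lambda\ge-\eta$, the Paley–Wiener theorem provides densities in $L^2(e^{2\eta t}dt)$. Truncate them at $\frac12\log L$ and convolve with a mollifier supported in $[1/L,2/L]$. ∎

### The test polynomials

Choose $h_j\in\mathcal T$, with density $\varphi_j$, for every vertex, in one of two regimes.

* **Fixed regime.** The $h_j$ are fixed and vanish to order at least $K$ at $0$, and $L$ is a large constant.
* **Quantitative regime.** There are no cusps, and the $h_j$ come from Lemma 7(b) with $L\le N^{1/4}$.

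Let $M_j=N^{1/m_j}$. In this subsection the sign $\pm$ is $+$ for an upper polynomial and $-$ for a lower one. Put
$$
\rho_j(k)=\begin{cases}k^{-1}\varphi_j(\pm\log(k/N)),&\theta_j>0,\\ M_j^{-1}\varphi_j(\pm(k-N)/M_j),&\theta_j=0,\end{cases}
$$
$$f^0(w)=w^N+\sum_j\sum_{k\ge1}\rho_j(k)\,w_j^{N-k}w^k,\qquad f=uf^0 .$$
For large $N$, the polynomial $f$ is upper or lower accordingly.

Call an error *negligible*, and write $\doteq$, if it and each of its derivatives is $O(N^{-A})$ for every $A$. Poisson summation gives
$$\sum_k\rho_j(k)e^{ks}=\sum_{l\in\mathbb Z}\int\rho_j(k)e^{k(s+2\pi il)}dk .$$
For $\operatorname{Re}s\le0$, integration by parts shows that the terms with $s+2\pi il$ bounded away from $0$ have negligible sum. So $f^0\doteq w^N$ in the closed unit disc away from the $w_j$, while for small $s$ with $\operatorname{Re}s\le0$,
$$
w_j^{-N}f^0(w_je^s)\doteq\begin{cases}F_j(Ns),&\theta_j>0,\\ e^{Ns}h_j(\mp M_js),&\theta_j=0,\end{cases}
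\qquad F_j(s)=e^s+\int\varphi_j(t)\exp(se^{\pm t})\,dt.\tag9
$$
For lower polynomials these statements also hold on $1\le|w|\le3$, with the errors multiplied by $|w|^N$.

Note that $F_j(0)=h_j(0)$. In the fixed regime we add to $f^0$ negligible multiples of $w^{N\pm l}$, $r<l\le r+JK$, found by Hermite interpolation. We choose them so that $f^0$ vanishes at every $w_j$, and to order $K$ at the outward cusps.

All exponents of $f$ lie in $[N/(2L),LN]$, and $\sum|f_k|\le L^C$. Hence, on the lenses,
$$|f|+N^{-1}|f'|\le L^Ce^{-N\sigma/(2L)},\qquad\text{and so}\qquad\|\bar\partial(f\circ\Phi_i)\|_{G_i}^2\le L^CI(N/L).\tag{10}$$
Finally, apply Poisson summation to $D(f-w^Nu)$. Cross terms between different vertices are negligible, and
$$D(f-w^Nu)=\sum_j\frac N{M_j}\Big(|u(w_j)|^2\big[|h_j-1|^2\big]+O(L^C/M_j)\Big).\tag{11}$$

## 5. Corners and inward cusps

In this section there are no outward cusps, so $m=1$.

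### The model at one vertex

If $\omega>0$, put $Z(s)=s^\omega$ and $G_\omega=\{|\arg(-\zeta)|<\pi\theta/2\}$. If $\omega=0$, put $Z(s)=\log s$ and $G_\omega=\{|\operatorname{Im}\zeta|>\pi/2\}$. In both cases let $\Omega_\omega=Z(\{\operatorname{Re}s>0\})$.

Near a vertex, $\chi$ depends only on $\arg s$. Regard it as a function of $\zeta=Z(s)$, equal to $1$ on $\overline{\Omega_\omega}$ and to $0$ elsewhere off $Z(\mathcal S)$. Define
$$W_j(\zeta)=\chi\,F_j(s)+(1-\chi)\,F_j(0)\,\chi_0(|\zeta|),\qquad\mu_j=\bar\partial W_j .$$
Recall that $F_j(0)=0$ if $\omega=0$.

**Lemma 8.** *With $g$ ranging over analytic functions with $\|g\|_{G_\omega}\le1$,*
$$\|S\mu_j\|_{\Omega_\omega}^2=\big[q|h_j|^2\big],\qquad
\sup_g\Big|\frac1\pi\int g\mu_j\,dA\Big|^2=\Big[\frac q{1-q}|h_j|^2\Big].$$

*Proof.* Let $\tau=\omega^{-1}\log(-\zeta)$ if $\omega>0$, and $\tau=\zeta$ if $\omega=0$. Put $g_\xi=e^{i\xi\tau}d\tau/d\zeta$. If $\omega=0$, replace $g_\xi$ by zero in the half-plane where it is unbounded.

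By the Paley–Wiener and Plancherel theorems, the square-integrable analytic functions on $G_\omega$ are the integrals $g=\int\hat g(\xi)g_\xi\,d\xi$, and $\|g\|_{G_\omega}^2=\int|\hat g|^2\nu\,d\xi$. For $\zeta\in G_\omega$ and $x=Z(s)\in\Omega_\omega$ we also have
$$\frac1{(\zeta-x)^2}=-\frac{d\log s}{dx}\int k(\xi)\,g_\xi(\zeta)\,s^{-i\xi}\,d\xi .$$
For $\omega>0$ this is Mellin inversion for $y/(1+y)^2$, and for $\omega=0$ it is elementary. With $\Lambda(\xi)=\pi^{-1}\int g_\xi\mu_j\,dA$, the functions involved are
$$
\begin{aligned}
\omega>0:&\quad\nu=\frac{2\sinh(\pi\theta\xi/\omega)}{\xi},&&k=\frac{\xi}{2\sinh(\pi\xi/\omega)},&&|\Lambda|^2=\frac{\sinh^2(\pi(1-\omega)\xi/\omega)}{\pi\xi\sinh\pi\xi}\,|h_j(\pm i\xi)|^2,\\
\omega=0:&\quad\nu=\frac{e^{-\pi|\xi|}}{|\xi|},&&k=|\xi|,&&|\Lambda|^2=\frac{e^{-2\pi|\xi|}}{4\pi\xi\sinh\pi\xi}\,|h_j(\pm i\xi)|^2,
\end{aligned}
$$
with the sign as in (9).

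To verify the formulas for $\Lambda$, replace $i\xi$ by $\lambda$ with $\operatorname{Re}\lambda>0$. Stokes' theorem turns $\Lambda$ into $(2\pi i)^{-1}\int F_j(s)e^{\lambda\tau}ds/s$ along the two rays $\operatorname{Re}s=-\frac\varepsilon2|\operatorname{Im}s|$, oriented upwards. Integrating outwards along the top or the bottom ray gives, respectively,
$$\int F_j(s)s^{\lambda-1}ds=e^{i\pi\lambda}\Gamma(\lambda)h_j(\pm\lambda)\quad\text{or}\quad e^{-i\pi\lambda}\Gamma(\lambda)h_j(\pm\lambda).$$
If $\omega>0$, then $\tau=\log s-i\pi/\omega$ on the top ray and $\tau=\log s+i\pi/\omega$ on the bottom one. If $\omega=0$, only one ray contributes. Since $\mu_j\,d\tau/d\zeta$ is integrable, we may let $\operatorname{Re}\lambda\to0$. Now use $|\Gamma(i\xi)|^2=\pi/(\xi\sinh\pi\xi)$.

The supremum in the lemma equals $\int|\Lambda|^2\nu^{-1}d\xi$. Plancherel's theorem in the strip $|\operatorname{Im}\log s|<\pi/2$ gives
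$$\|S\mu_j\|^2_{\Omega_\omega}=\int k^2|\Lambda|^2\,\frac{2\sinh\pi\xi}{\xi}\,d\xi .$$
Substitution yields both formulas. ∎

### Localization

Define the affine coordinates
$$\zeta_j=\frac{N^{\omega_j}(z-z_j)}{a_j}\quad(\omega_j>0),\qquad \zeta_j=\frac{N(z-\psi(1/N))}{\psi'(1/N)}\quad(\omega_j=0).$$
Write $w=w_je^{s/N}$. By Lemma 6, $\zeta_j(\Psi(w))\to Z(s)$ in $C^1$ on compact subsets of $\mathcal S$.

Transport $\chi$ to $G$ by $\Psi$, with $\chi=0$ off the $G_i$. Put $V=f\circ\Phi$ on $\overline\Omega$, and
$$V=\chi\cdot f\circ\Phi_i+(1-\chi)\sum_jf(w_j)\chi_0(|\zeta_j|)\quad\text{on }G.$$

Let $R$ be large. In the fixed regime, $e_N$ denotes any quantity bounded by $C/R+o(1)$ as $N\to\infty$ with $R$ fixed. In the quantitative regime, $LR$ is at most a small power of $N$, and $e_N$ denotes any quantity bounded by $L^C/R+(LR)^CN^{-\eta}$.

**Lemma 9.** *We have*
$$E(f)=\sum_j|u(w_j)|^2\big[q_j|h_j|^2\big]+e_N,\qquad E^*(f)\le\sum_j|u(w_j)|^2\Big[\frac{q_j}{1-q_j}|h_j|^2\Big]+e_N .$$

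*Proof.* **Step 1: decomposition of $\bar\partial V$.** By (7) and (10), the term $\chi\bar\partial(f\circ\Phi_i)$ has norm $e_N$. The rest of $\bar\partial V$ is
$$\Big(f\circ\Phi_i-\sum_jf(w_j)\chi_0(|\zeta_j|)\Big)\bar\partial\chi+(1-\chi)\sum_jf(w_j)\,\bar\partial\chi_0(|\zeta_j|).$$
We estimate it in three regions, using the quasi-invariance of Dirichlet integrals.

* Where $|s|<1/R$, we have $|f-f(w_j)|\le L^C|s|$ and $|\nabla_s\chi|\le C/|s|$. This part has norm at most $L^C/R$.
* The part where $|s|>R$ for every vertex has norm at most $L^Ce^{-\eta R/L}\le L^{C'}/R$. This follows from (10), because $\sigma\ge\varepsilon d/2$ on the support of $\nabla\chi$.
* In between, in the coordinate $\zeta_j$, Lemma 6 and (9) show that the expression differs uniformly from $w_j^Nu(w_j)\mu_j$ by $o(1)$. At a corner the difference is $O((LR)^CN^{-\eta})$.

The first two bounds also hold for $\mu_j$. Let $\mu_j^R$ be the restriction of $\mu_j$ to $R^{-\omega}\le|\zeta|\le R^\omega$, or to $|\operatorname{Re}\zeta|\le\log R$ if $\omega=0$. We have shown
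$$\Big\|\bar\partial V-\sum_jw_j^Nu(w_j)\,\mu_j^R(\zeta_j)\,\overline{\zeta_j'}\Big\|=e_N,\qquad\|\mu_j-\mu_j^R\|=e_N.\tag{12}$$
The function $\mu_j^R$ is bounded by $(LR)^C$. Its support lies in $G_\omega\cap\{|\zeta|\le R^C\}$, at distance at least $R^{-C}$ from $\partial G_\omega$.

**Step 2: the form $E$.** On both $\Omega_\omega$ and $\zeta_j(\Omega)$ we have $|S\mu_j^R|\le(LR)^C(1+|\zeta|)^{-2}$. The integral of $(1+|\zeta|)^{-4}$ over the symmetric difference of these two sets tends to $0$. For $i\ne j$, so does
$$\int|\zeta_i'\zeta_j'|\,(1+|\zeta_i|)^{-2}(1+|\zeta_j|)^{-2}\,dA .$$
Both are $O(N^{-\eta})$ if there are no cusps. The formula for $E(f)$ now follows from (6), (12) and Lemma 8.

**Step 3: the form $E^*$.** Take disjoint neighbourhoods $\mathcal N_j$ of the vertices. There are univalent maps $T_N:G_\omega\to\zeta_j(G\cap\mathcal N_j)$ that tend locally uniformly to the identity. At an inward cusp, map each half-plane by a Möbius transformation onto a large disc inside it. At a corner, take
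$$T_N(\zeta)=-\big((-\zeta)^{-1/\theta}+N^{-\eta}\big)^{-\theta(1-N^{-\eta})}$$
with $\eta$ small. Near the support of $\mu_j^R$, this map is within $O(R^CN^{-\eta})$ of the identity.

Given a polynomial $g$, write $g\,dz=g_j\,d\zeta_j$. The function $(g_j\circ T_N)T_N'$ has norm at most $\|g\|_{G\cap\mathcal N_j}$ on $G_\omega$. By Cauchy's estimates, substituting it for $g_j$ changes $\int g_j\mu_j^R\,dA$ by at most $e_N\|g\|_{G\cap\mathcal N_j}$. So Lemma 8 and (12) give
$$\Big|\frac1\pi\int g\,\bar\partial V\,dA\Big|\le\sum_j|u(w_j)|\Big[\frac{q_j}{1-q_j}|h_j|^2\Big]^{1/2}\|g\|_{G\cap\mathcal N_j}+e_N\|g\|_G .$$
Apply Cauchy–Schwarz and (6). ∎

Use functions $h_j$ for the lower polynomial and $h_j^*$ for the upper one. Lemmas 4 and 9, together with (11), give
$$\sum_j|u(w_j)|^2P(h_j)-e_N\le\Delta_N(u)\le\sum_j|u(w_j)|^2P^*(h_j^*)+e_N.\tag{13}$$
In the fixed regime, let $N\to\infty$, then $R\to\infty$, and apply Lemma 7(a). This proves **Proposition 5 for $m=1$**.

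In the quantitative regime, take $R$ to be a large power of $L$, and $L$ a sufficiently small power of $N$. Then $e_N=O(N^{-\eta})$, and Lemma 7(b) proves **Theorem 2(a)**.

## 6. Outward cusps

Now let $m>1$. Put $X=N^{1-1/m}$ and work in the fixed regime. By Lemma 4, Lemma 7(a) and (11), it suffices to prove
$$\liminf\frac{E(f)}X\ge{\sum}'|u(w_j)|^2\big[q_j|h_j|^2\big],\qquad
\limsup\frac{E^*(f)}X\le{\sum}'|u(w_j)|^2\Big[\frac{q_j}{1-q_j}|h_j|^2\Big].\tag{14}$$

Let $V_i=(\chi f)\circ\Phi_i$ on $G_i$ and $V_i=0$ elsewhere. Since $f$ vanishes at every $w_j$, (10) gives $|f|\le C\min(Nd,1)e^{-\eta Nd}$ on the support of $\nabla\chi$. So $f\nabla\chi$ is bounded in $L^2$. With (7) and (10), this gives
$$\|\bar\partial V_i\|_{G_i}^2=o(X).\tag{15}$$

### Coordinates at a cusp

Fix an outward cusp and drop the index $j$ from $a$, $\kappa$, $M$ and $h$. From now on $\pm$ labels the two arcs $y=y_\pm(x)$. Put $s_\pm=\log(\Phi_\pm/w_j)$.

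By Lemma 6(a), $s_\pm\sim\mp i(z/|a|)^{1/2}$, together with first derivatives. Also $\operatorname{Re}s_\pm=0$ on the corresponding arc. Hence, as $x\to0$ with $y=o(x)$,
$$-\operatorname{Re}s_\pm\sim\frac{|y-y_\pm(x)|}{2\sqrt{|a|x}} .$$
Let $Y=y_+-y_-$, and introduce $\xi>0$, $v$ and $T$ by
$$x=\frac{|a|\xi^2}{M^2},\qquad y=y_+(x)-vY(x),\qquad T=\kappa\xi^{m_j}.$$
Put $v_+=v$ and $v_-=1-v$. Then $G$ corresponds to $0<v<1$. The definition of $\kappa$ gives $NY/\sqrt{|a|x}\sim T$. Consequently
$$-N\operatorname{Re}s_\pm\sim\frac{Tv_\pm}2,\qquad Ms_\pm\sim\mp i\xi,\qquad NY|\partial s_\pm|\sim\frac T2,\qquad\frac{dA}{Y^2}\sim\frac{2N}{MT}\,d\xi\,dv.\tag{16}$$
For fixed $(\xi,v)$ with $v_\pm>0$, we have $\chi=1$ for large $N$. So (9) gives
$$w_j^{-N}e^{-iN\operatorname{Im}s_\pm}V_\pm\to k_\pm(\xi)e^{-Tv_\pm/2},\qquad Y|\partial V_\pm|\to\frac T2|k_\pm(\xi)|e^{-Tv_\pm/2}.\tag{17}$$
Here $k_+$ and $k_-$ are $u(w_j)h(i\xi)$ and $u(w_j)h(-i\xi)$, in some order.

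### The lower bound for $E$

The function $V=1_{\overline\Omega}\,f\circ\Phi+\sum_iV_i$ is continuous. By (5) and (15),
$$E(f)^{1/2}=\Big\|\sum_i\partial V_i\Big\|_\Omega+o(X^{1/2}).$$
Near the cusp, the two lenses protrude into $\Omega$ in the disjoint regions $v_+>1$ and $v_->1$. By (16), (17) and Fatou's lemma, their contribution to the squared norm, divided by $N/M$, has lower limit at least
$$\sum_\pm\frac1{2\pi}\int_0^\infty|k_\pm|^2\int_1^\infty Te^{-Tv}\,dv\,d\xi=|u(w_j)|^2\big[q|h|^2\big].$$
Summing over the cusps with $m_j=m$ proves the first half of (14).

### The upper bound for $E^*$

Fix $x_0$ so small that (16) holds up to constant factors in the part $x<x_0$ of each outward cusp of $G$. Then decrease $\varepsilon$ so that the lenses leave $G$ only where $x<x_0/2$.

On $G$ take $V=\sum_i V_i$, except that near each outward cusp we replace $V_\pm$ by $(1-\Pi_\pm)V_\pm$, where
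$$\Pi_\pm=\chi_0(x/x_0)\,\frac{e^{Tv_\pm}-1}{e^T-1}.$$
Each modified term is unchanged on its own arc and vanishes on the opposite one. So $V=f\circ\Phi$ on $\partial G$, and we extend $V$ by $f\circ\Phi$ to $\Omega$. By (15), $\bar\partial V$ is the sum over the cusps of $-\sum_\pm V_\pm\bar\partial\Pi_\pm$, up to an error of norm $o(X^{1/2})$.

Direct differentiation, using $y_\pm'\to0$ and $Y/x\to0$, gives
$$Y|\nabla\Pi_\pm|\le C\frac{Te^{Tv_\pm}}{e^T-1},\qquad\text{and}\qquad Y\bar\partial\Pi_\pm\to\mp\frac i2\,\frac{Te^{Tv_\pm}}{e^T-1}\quad\text{for fixed }(\xi,v).$$
By (9), (10) and the vanishing of $f$ to order $K$, we have $|V_\pm|\le C\min(1,\xi^K)e^{-\eta Tv_\pm}$. So in the variables $(\xi,v)$, the density of $(M/N)|V_\pm\nabla\Pi_\pm|^2dA$ is at most
$$C\min(1,\xi^{2K})\,\frac{Te^{(2-2\eta)T}}{(e^T-1)^2}.$$
This is integrable because $K\ge m$. In particular $\nabla V\in L^2(G)$. Dominated convergence gives
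$$\frac MN\|V_\pm\bar\partial\Pi_\pm\|_G^2\to\frac1{2\pi}\int_0^\infty|k_\pm|^2\int_0^1\frac{Te^{Tv}}{(e^T-1)^2}\,dv\,d\xi=\frac1{2\pi}\int_0^\infty\frac{|k_\pm|^2}{e^T-1}\,d\xi .$$

The cross term between the two signs is $o(N/M)$. Indeed, by (17) its normalized integrand is an $L^1$-convergent amplitude times $e^{i\phi_N}$, where $\phi_N=N\operatorname{Im}(s_+-s_-)$. Locally uniformly, $(M/N)\partial_\xi\phi_N\to-2$, while $N/M\to\infty$. So on each compact $\xi$-interval,
$$\int e^{i\phi_N}d\xi=-\frac M{2N}\int e^{i\phi_N}\partial_\xi\phi_N\,d\xi+o(1)\to0 .$$
Thus $e^{i\phi_N}\to0$ weak-$*$ in $L^\infty$, as required.

Finally, $1/(e^T-1)=q/(1-q)$, and the cusps with $m_j<m$ contribute $O(N/M_j)=o(X)$. So (6) gives the second half of (14). This completes the proofs of Proposition 5 and Theorem 1. ∎

## 7. Proof of Theorem 2(b) and (c)

Take $u=1$. Let $f$ be the lower polynomial used for Theorem 2(a), with $V$ as in Section 5. Put
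$$Q=(\mathcal Ff)'-\sqrt{\pi N(1-\alpha_n)}\,p_n .$$
By orthogonality, (11), Lemma 9 and part (a),
$$\|Q\|_G^2=N\alpha_n-E(f)+D(f-w^N)=O(N^{-\eta}).$$
Write $Q=(\mathcal Fg)'$ with $\deg g<N$. Since $\partial G$ is a quasicircle, $\|B\|<1$, and (1) gives $D(g)=O(N^{-\eta})$. By Green's formula, the squared norm of $Q$ inside the curve $|\Phi|=\varrho$ is at most $\varrho^{2N}D(g)$. By (5),
$$\sqrt{\pi N(1-\alpha_n)}\,p_n=\partial V-S\bar\partial V-Q.\tag{18}$$

**(b)** Let $z_0\in\overline\Omega$ stay away from the vertices. By the maximum principle we may assume $|\Phi(z_0)|\le2$. We average (18) over the disc $|z-z_0|<1/N$.

On this disc, $S\bar\partial V$ has norm $O(N^{-\eta})$, by (12) and the decay of $S\mu_j^R$. The polynomial $Q$ has norm $O(N^{-\eta}|\Phi(z_0)|^N)$ there. So both averages are $O(N^{1-\eta}|\Phi(z_0)|^N)$.

On the disc we also have $V=f\circ\Phi$, where the continued map $\Phi$ is $C^{1,\beta}$, $\bar\partial\Phi(z_0)=0$, and $|\Phi'(z_0)|\asymp1$. Moreover $f'(w)=Nw^n(1+O(1/N))$ at the relevant points. Hence
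$$\partial V(z)=N\Phi(z_0)^n\Phi'(z_0)\exp\Big(N(z-z_0)\frac{\Phi'(z_0)}{\Phi(z_0)}\Big)\big(1+O(N^{-\beta})\big).$$
The exponential is bounded and has mean $1$, and the mean of $p_n$ is $p_n(z_0)$. This proves (b).

**(c)** Divide (18) by $w_j^N\zeta_j'$, and regard it as a function of $\zeta=\zeta_j$ on a fixed disc. The contribution of $Q$ tends to $0$ in $L^2$. The comparison in Step 1 of Lemma 9 applies equally to $\partial V$ on this disc. Together with (12), it shows that the right side differs from $\partial W_j-S\mu_j$ by $o(1)$ in $L^2$. Both functions are entire, so their difference tends to $0$ locally uniformly.

For $\zeta$ on the negative axis, the Cauchy–Pompeiu formula gives
$$\partial W_j-S\mu_j=\frac1{2\pi i}\int F_j(s)\frac{\omega s^{\omega-1}\,ds}{(s^\omega-\zeta)^2},$$
along the rays used in Lemma 8. Deform the contour to pass to the right of $0$ along a large circle, and expand in powers of $\zeta$. By Hankel's formula for $1/\Gamma$, the integral equals
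$$\sum_{k\ge1}\frac{k\omega\,h_j(\omega k)}{\Gamma(1+\omega k)}\,\zeta^{k-1}.$$
As $N\to\infty$, $h_j-H\to0$ in the Hardy space, so $h_j(\omega k)\to H(\omega k)$ uniformly in $k$. Inserting the definition of $H$ proves (c). ∎

## 8. Proof of Theorem 3

Let $\phi:\mathbb D\to G$ be conformal. The welding $\phi^{-1}\circ\Psi$ of the unit circle is quasisymmetric, so its Douady–Earle extension is a quasiconformal diffeomorphism of $\mathbb D$. This extension commutes with pre- and post-composition by Möbius automorphisms of $\mathbb D$. It and its derivatives depend continuously on the boundary homeomorphism [3].

Composing it with $\phi$ extends $\Psi$ to $\mathbb D$, with a dilatation $\mu$ satisfying $\|\mu\|_\infty<1$. Apply Lemma 4 and (6) with $u=1$, $f=w^N$ and $V=(\Psi^{-1})^N$:
$$\alpha_n\le\frac N\pi\int_{\mathbb D}|w|^{2n}\frac{|\mu|^2}{1-|\mu|^2}\,dA .$$
By dominated convergence and (4), it suffices to show that $\mu$ has radial limit $0$ almost everywhere.

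By the F. and M. Riesz theorem, $\partial G$ has a tangent at $z_0=\Psi(w_0)$ for almost every $w_0$. Fix such a point. Use half-plane coordinates centred at $w_0$ and at $\phi^{-1}(z_0)$. Both $\Psi$ and $\phi$ extend quasiconformally to the sphere.

Given $t_k\uparrow1$, blow up $\Psi$ at $w_0$ on the scale $1-t_k$. Blow up $\phi$ on the scale that corresponds to the same dilation of the $z$-plane. Along a subsequence, the normalized maps converge to quasiconformal homeomorphisms of $\mathbb C$ fixing $0$. Each limit maps a half-plane conformally onto a side of the tangent line, and is therefore linear there.

So the rescaled weldings converge to a linear map. By monotonicity, the convergence is uniform in the spherical metric. The two properties of the Douady–Earle extension now give $\mu(t_kw_0)\to0$ along the subsequence. Since $(t_k)$ was arbitrary, the radial limit is $0$. ∎
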